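\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\slim}{s-lim}
\def\sH{{\mathfrak H}}\def\sL{{\mathfrak L}}\def\cB{{\mathcal B}}
\def\dR{{\mathbb R}}\def\dC{{\mathbb C}}\def\dZ{{\mathbb Z}}
\def\dN{{\mathbb N}}\def\dT{{\mathbb T}}\def\dP{{\mathbb P}}
\def\gl{\lambda}\def\gd{\delta}\def\gD{\Delta}\def\ga{\alpha}
\def\gS{\Sigma}\def\gO{\Omega}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Non-interacting quantum transport without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
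\maketitle

\begin{abstract}
\noindent
We prove the Landauer-B\"uttiker formula for the time-averaged current, for unitary and for self-adjoint dynamics, assuming only that the wave operators are complete and that the flux operator is trace class. The coupled operator may have singular continuous spectrum, although we show that a limiting steady state can then fail to exist. The trace class cannot be replaced by any larger operator ideal. For Hamiltonians which need be neither semibounded nor gapped we obtain the formula when the difference of some power of the resolvents is trace class, with the optimal decay exponent for the state. We also derive the Levitov-Lesovik formula for the large deviations of the transferred charge. An application is the tunnelling current between two sheets of massless Dirac electrons.
\end{abstract}

\section{Introduction}

Kato and Rosenblum discovered that a trace class perturbation does not change the absolutely continuous part of a self-adjoint operator, up to unitary equivalence. Birman and Krein \cite{BK} carried this over to unitary operators, and from there to pairs $\{H,H_0\}$ of self-adjoint operators with trace class resolvent difference. For such pairs the wave operators
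\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}P^{ac}(H_0)
\]
exist and have range $\sH^{ac}(H)$. Any pair with these two properties will be called a \emph{complete scattering system}. Its scattering operator $S=W_+^*W_-$ is unitary on $\sH^{ac}(H_0)$ and is represented by a scattering matrix $\{S(\gl)\}_{\gl\in\dR}$.

The singular part has no such stability. Carey and Pincus \cite{CP76} showed that it can be made pure point by an arbitrarily small trace class perturbation, so a trace class condition cannot exclude singular continuous spectrum. The classical identities of the theory, such as the Birman-Krein formula for $\det S(\gl)$, hold whether or not this spectrum is present.

The formula of Landauer and B\"uttiker \cite{La,BILP} has been an exception. It describes independent fermions in several reservoirs, which are prepared separately and brought into contact at time zero. The one-particle Hamiltonian is $H_0$ before the contact and $H$ afterwards. As in \cite{CNWZ}, a \emph{steady state} $\rho$ is a bounded non-negative operator commuting with $H_0$, and a \emph{charge} $Q$ is a bounded self-adjoint operator commuting with $H_0$. Their restrictions to $\sH^{ac}(H_0)$ have fibers $\rho_{ac}(\gl)$ and $Q_{ac}(\gl)$. The formula says that in the long run the charge is lost at the mean rate
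\begin{equation}\label{LB}
J=\frac1{2\pi}\int_\dR\tr\big(\rho_{ac}(\gl)\gS_Q(\gl)\big)\,d\gl,
\qquad
\gS_Q(\gl):=Q_{ac}(\gl)-S(\gl)^*Q_{ac}(\gl)S(\gl).
\end{equation}

Proofs of \eqref{LB} were given by Aschbacher, Jak\v si\'c, Pautrat and Pillet \cite{AJPP} and by Nenciu \cite{Ne}. Ben S\^aad and Pillet \cite{BP} later found a geometric proof based on Mourre theory. The work closest to ours is that of Cornean, Neidhardt, Wilhelm and Zagrebnov \cite{CNWZ}. Their main result, Theorem 3.7, is a version of \eqref{LB} for unitary operators with
\begin{equation}\label{old}
U-U_0\in\sL_1\qquad\text{and}\qquad\sigma_{sc}(U)=\emptyset .
\end{equation}
From it they deduce \eqref{LB} for non-semibounded Hamiltonians with trace class resolvent difference and $\sigma_{sc}(H)=\emptyset$.

In these works the current is evaluated in a limiting steady state, whose construction requires the absence of singular continuous spectrum. Bruneau, Jak\v si\'c and Pillet \cite[Section 1.1]{BJP} point out that the right-hand side of \eqref{LB} is meaningful without this hypothesis, but that the available proofs need it; see also \cite{BJLP}. They state the existence of the limiting state in the general case as an open problem. A second problem is left open in \cite[Section 1]{CNWZ}: to treat non-semibounded operators for which only a power of the resolvents has a trace class difference. It is solved there for odd powers when $H$ and $H_0$ have a common spectral gap.

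Our aim is to settle these problems. Let $\{U,U_0\}$ be a complete unitary scattering system, that is, let $\gO_\pm=\slim_{n\to\pm\infty}U^nU_0^{-n}P^{ac}(U_0)$ exist and have range $\sH^{ac}(U)$. Charges and steady states now commute with $U_0$, and $S=\gO_+^*\gO_-$. Our only further hypothesis is that the \emph{flux} $F:=Q-UQU^*$ is trace class. Theorem \ref{unitary} states that
\begin{equation}\label{LBU}
\lim_{N\to\infty}\frac1N\tr\big(\rho\,(Q-U^NQU^{-N})\big)
=\tr(\gO_-\rho\,\gO_-^*F)
=\frac1{2\pi}\int_\dT\tr\big(\rho_{ac}(\zeta)\gS_Q(\zeta)\big)\,d\nu(\zeta),
\end{equation}
where $\nu$ is arc length. Theorem \ref{selfadj} is the self-adjoint counterpart, in which the flux has to be trace class only in the energy window considered. We apply it to pairs satisfying
\begin{equation}\label{Am}
(H+i)^{-m}-(H_0+i)^{-m}\in\sL_1\qquad\text{for some }m\in\dN .
\end{equation}

\noindent
Some comments on the results:
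\begin{itemize}
\item The current of \cite{CNWZ} is one half of the middle term of \eqref{LBU}. So Theorem \ref{unitary} contains \cite[Theorem 3.7]{CNWZ}. It removes the second condition in \eqref{old} and replaces the first by two of its consequences.

\item Neither remaining hypothesis can be dropped. In every operator ideal not contained in $\sL_1$ there is a perturbation $U-U_0$ for which both operators are pure point, and yet the transferred charge grows faster than linearly (Proposition \ref{ideal}).

\item The question of \cite{BJP} on the limiting state has a negative answer, already for a one-site sample between two thermal leads (Proposition \ref{noness}). Thus the current converges in situations where the state does not.

\item Theorem \ref{powers} proves \eqref{LB} under \eqref{Am}, for even and odd $m$ and with no gap or lower bound. The state has to approach a function of $H_0$ like $|\gl|^{-m-1}$, and this exponent is optimal. The case $m=1$ gives \cite[Theorem 3.9]{CNWZ} without its spectral hypothesis.

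\item Theorem \ref{fcs} passes from the mean to the distribution of the transferred charge, and proves the formula of Levitov and Lesovik \cite{LL} for states decaying in energy. The finite-time determinant is studied in \cite{Kl,ABGK}. Its large-time limit was obtained in \cite{JOPP} for a lattice model with purely absolutely continuous spectrum, and in \cite{BD} for the resonant level model. We borrow from \cite{JOPP} the idea of evaluating all operators at a time far from both ends of $[0,T]$.

\item The proof uses no stationary scattering theory. Its key point is that the singular subspace of the \emph{coupled} operator transports a charge of trace norm $o(N)$ (Proposition \ref{sing}); in \cite{CNWZ} it is the singular subspace of the decoupled operator which is eliminated. The tools are classical. Lemma \ref{quasi} is known from \cite{CP76,Vo}, and Lemma \ref{diag} is a variant of the relation between a commutator and its asymptotic symbols, cf.\ \cite{Ka,CP75}. For a projection $Q$, a related link between a trace class flux of non-zero index and absolutely continuous spectrum is found in \cite{ABJ}.
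\end{itemize}

Section \ref{II} contains the counterexample on steady states and the definition of the current. In Section \ref{III} we treat in turn unitary operators, self-adjoint operators, powers of resolvents and counting statistics. Section \ref{IV} shows that the hypotheses are sharp and gives an application. A standard estimate is recalled in the Appendix.

\medskip
\noindent{\bf Notation:} Hilbert spaces are separable, and scalar products are linear in the first argument. The trace and Hilbert-Schmidt classes are $\sL_1$ and $\sL_2$, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. Without an argument, $P^{ac}$ and $P^s=I-P^{ac}$ refer to the coupled operator. The spectral measures of $H$ and $H_0$ are $E$ and $E_0$, and $\cB_0$ is the algebra of bounded operators commuting with $H_0$. For $B\in\cB_0$ we define $\gS_B$ as in \eqref{LB}. We put
\[
\tau_n(X):=U^nXU^{-n},\qquad\tau_t(X):=e^{itH}Xe^{-itH},\qquad\jp\gl:=(1+\gl^2)^{1/2}.
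\]
The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. We often use that $\|(A_k-A)F\|_1\to0$ if $F\in\sL_1$ and the $A_k$ are uniformly bounded and converge strongly to $A$.

\section{Steady states and currents}\label{II}

The state at time $t$ is $\tau_{-t}(\rho)$. If the resolvent difference is trace class and $\sigma_{sc}(H)=\emptyset$, then the means
\begin{equation}\label{means}
\frac1T\int_0^T\tau_{-t}(\rho)\,dt
\end{equation}
converge as $T\to\infty$, see \cite[Proposition 2.1]{CNWZ}. We begin by showing that here the spectral hypothesis is needed.

For $a\in[0,1]^\dZ$ consider the Jacobi matrix
\[
(Hu)(n)=a_nu(n+1)+a_{n-1}u(n-1),\qquad u\in\ell^2(\dZ).
\]
Replacing $a_{-1}$ and $a_0$ by zero gives $H_0=H_l\oplus0\oplus H_r$. Let $\rho=f_l(H_l)\oplus1\oplus f_r(H_r)$, where $f_j(\gl)=(1+e^{\beta_j(\gl-\mu_j)})^{-1}$, $\beta_j>0$, are Fermi-Dirac distributions. This is a special case of the model of \cite{BJP}.

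\begin{proposition}\label{noness}
For all $a$ in a dense $G_\gd$ subset of $(0,1]^\dZ$ with the product topology, and all Fermi-Dirac distributions $f_l\ne f_r$, the means \eqref{means} have no weak limit.
\end{proposition}

\begin{proof}
Let $\{e_n\}$ be the standard basis and $Q$ the projection onto the sites $n<0$. The function
\[
p_T(a):=\frac1T\int_0^T(\tau_{-t}(Q)e_0,e_0)\,dt
\]
is continuous on $[0,1]^\dZ$. Hence the set $O_k$ of all $a\in(0,1]^\dZ$ with $p_T(a)>1-1/k$ for some $T>k$ is open.

To see that $O_k$ is dense, take $a\in(0,1]^\dZ$ and $L\in\dN$, and modify $a$ by setting $a_n=1$ for $n\le-L$ and $a_L=0$. The sites $n\le L$ then span a reducing subspace, on which $H$ has no eigenvalues. Indeed, $\|H\|\le2$, and for $|\gl|\le2$ the equation $u(n+1)+u(n-1)=\gl u(n)$ has no non-zero solution which is square summable at $-\infty$. So an eigenvector vanishes far to the left, and by the recursion it vanishes for all $n\le L$. Wiener's theorem now gives
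\[
1-p_T(a)=\sum_{n=0}^L\frac1T\int_0^T|(e^{itH}e_0,e_n)|^2dt\longrightarrow0 .
\]
Fixing a large $T$ and then giving $a_L$ a small positive value we obtain a point of $O_k$.

Exchanging left and right shows that the set where $p_T(a)<1/k$ for some $T>k$ is also open and dense. By Baire's theorem, used here as in \cite{Si}, we have $\limsup p_T(a)=1$ and $\liminf p_T(a)=0$ on a dense $G_\gd$ set.

Fix such an $a$. Since $H-H_0$ has finite rank,
\[
\rho=f_r(H)+(f_l-f_r)(H)Q+A
\]
with $A$ compact. The time means of $A$ converge in norm: for $A\in\sL_2$ this is von Neumann's ergodic theorem in $\sL_2$, and the general case follows by approximation. Suppose that \eqref{means} converges weakly. Then $\frac1T\int_0^T(\tau_{-t}(Q)e_0,v)\,dt$ converges for $v$ in the range of $(f_l-f_r)(H)$. Since $f_l-f_r$ has at most one real zero, the kernel of this operator is trivial or an eigenspace of $H$. For $v$ in it the limit exists by the ergodic theorem in $\ell^2(\dZ)$. By density the limit exists for $v=e_0$, a contradiction.
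\end{proof}

For earlier non-existence results on averaged wave operators on the singular spectrum we refer to \cite{Be,BeK}.

In view of Proposition \ref{noness} we average the current instead of the state. For bounded $X$ we write $[H,X]\in\sL_1$ if the form $(Xu,Hv)-(XHu,v)$ on $\dom(H)$ is given by a trace class operator. Differentiating $(\tau_t(X)u,v)$ we then find
\begin{equation}\label{ftc}
X-\tau_T(X)=\int_0^T\tau_t(K)\,dt,\qquad K:=-i[H,X].
\end{equation}

\begin{definition}
A Borel set $\gd\subseteq\dR$ is \emph{admissible} for $B\in\cB_0$ if
\[
K_\gd(B):=-i[H,E(\gd)BE(\gd)]\in\sL_1 .
\]
If $\gd$ is admissible for a charge $Q$, the \emph{current in the window} $\gd$ is
\begin{equation}\label{Jd}
J(\gd):=\lim_{T\to\infty}\frac1T\int_0^T\tr\big(\tau_{-t}(\rho)K_\gd(Q)\big)\,dt
=\lim_{T\to\infty}\frac1T\tr\big(\rho E(\gd)(Q-\tau_T(Q))E(\gd)\big),
\end{equation}
provided the limit exists.
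\end{definition}

If \eqref{means} has a weak limit $\rho_+$, then $J(\gd)=\tr(\rho_+K_\gd(Q))$, which is the definition used in \cite[Section 2]{CNWZ}.

Now let $\{H,H_0\}$ be complete. Then $e^{itH_0}e^{-itH}u\to W_\pm^*u$ for $u\in\sH^{ac}(H)$. For $B\in\cB_0$ we have $\tau_t(B)=e^{itH}e^{-itH_0}Be^{itH_0}e^{-itH}$, and therefore
\begin{equation}\label{asym}
\lim_{t\to\pm\infty}\tau_t(B)u=W_\pm BW_\pm^*u,\qquad u\in\sH^{ac}(H).
\end{equation}
The same holds for unitary systems, with $\gO_\pm$ in place of $W_\pm$. It will be useful to replace $\rho$ in \eqref{Jd} by operators depending on $T$.

\begin{definition}
Let $G$ be a bounded operator on $\sH^{ac}(H_0)$ commuting with $H_0$. A uniformly bounded family $\{G_T\}_{T>0}$ has the \emph{symbol} $G$ if
\[
\tau_{-t}(G_T)u\longrightarrow W_-GW_-^*u\quad\text{as }\min(t,T-t)\to\infty,\qquad u\in\sH^{ac}(H).
\]
\end{definition}

By \eqref{asym} the constant family $B\in\cB_0$ has the symbol $B_{ac}$, and $\tau_T(B)$ has the symbol $S^*B_{ac}S$. For a bounded Borel function $f$ the symbol of $f(H)$ is $f(H_0)_{ac}$. The limits leave $\sH^{ac}(H)$ invariant, so symbols respect sums and products. Consequently, if the $G_T$ are self-adjoint with spectra in a fixed compact interval and $h$ is continuous there, then $h(G_T)$ has the symbol $h(G)$.

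\section{Landauer-B\"uttiker formula for complete scattering systems}\label{III}

\subsection{Unitary operators}

The first three statements concern a single unitary operator $U$.

\begin{lemma}\label{quasi}
There are finite rank orthogonal projections $P_k$ such that $P_k\to P^s$ strongly and $\|[U,P_k]\|_1\to0$.
\end{lemma}

\begin{proof}
Suppose first that $U$ is multiplication by $\zeta$ in $L^2(\dT,\mu)$, where $\mu$ is finite and singular. Choose compact sets $C_k$ with $\nu(C_k)=0$ and $\mu(\dT\setminus C_k)\to0$. Cover $C_k$ by finitely many disjoint arcs $\gamma$ of total length at most $1/k$. Let $P_k$ be the projection onto the span of the indicator functions of the sets $\gamma\cap C_k$.

If $e$ is such a function, normalized, and $\zeta_\gamma\in\gamma$, then $\|(U-\zeta_\gamma)e\|=\|(U-\zeta_\gamma)^*e\|\le\nu(\gamma)$. Hence $\|[U,(\cdot,e)e]\|_1\le2\nu(\gamma)$, and $\|[U,P_k]\|_1\le2/k$. For continuous $f$ the difference $P_kf-f$ is bounded on $C_k$ by the modulus of continuity of $f$ at $1/k$, and off $C_k$ by $\|f\|_\infty$. Thus $P_k\to I$ strongly.

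In general the singular part of $U$ is an at most countable orthogonal sum of such operators. We take the projection with index $k^2$ in each of the first $k$ summands, and zero elsewhere.
\end{proof}

\begin{proposition}\label{sing}
Let $X$ be bounded and $F:=X-\tau_1(X)\in\sL_1$. Then
\[
\Big\|X-\tau_N(X)-\sum_{n=0}^{N-1}\tau_n(P^{ac}FP^{ac})\Big\|_1=o(N),\qquad N\to\infty .
\]
\end{proposition}

\begin{proof}
With $P_k$ from Lemma \ref{quasi} put
\[
F_k:=P_kX-\tau_1(P_kX)=P_kF-[U,P_k]XU^*.
\]
Then $\|F_k-P^sF\|_1\to0$. The sum $\sum_{n=0}^{N-1}\tau_n(F_k)$ telescopes, so its trace norm is at most $2\|P_kX\|_1<\infty$ for all $N$. Hence
\[
\limsup_{N\to\infty}\frac1N\Big\|\sum_{n=0}^{N-1}\tau_n(P^sF)\Big\|_1\le\|P^sF-F_k\|_1
\]
for every $k$, and the left-hand side vanishes. Applying this to $X^*$ and taking adjoints gives the same for $FP^s$. It remains to note that $X-\tau_N(X)=\sum_{n=0}^{N-1}\tau_n(F)$ and $F-P^{ac}FP^{ac}=P^sF+P^{ac}FP^s$.
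\end{proof}

We turn to the absolutely continuous part. We identify $\sH^{ac}(U)$ with any direct integral over $(\dT,\nu)$ in which $U$ is multiplication by $\zeta$. Operators on $\sH^{ac}(U)$ commuting with $U$ then have fibers.

\begin{lemma}\label{diag}
Let $X$ be bounded, let $F:=X-\tau_1(X)\in\sL_1$, and suppose that $P^{ac}\tau_n(X)P^{ac}$ has weak limits $X_\pm$ as $n\to\pm\infty$. Then
\[
\int_\dT\|X_-(\zeta)-X_+(\zeta)\|_1\,d\nu(\zeta)\le2\pi\|F\|_1,
\]
and for every bounded $A=P^{ac}AP^{ac}$ commuting with $U$,
\[
\tr(AF)=\frac1{2\pi}\int_\dT\tr\big(A(\zeta)(X_-(\zeta)-X_+(\zeta))\big)\,d\nu(\zeta).
\]
The same is true for a self-adjoint operator $H$, with $F:=-i[H,X]\in\sL_1$, limits as $t\to\pm\infty$, and $(\dR,d\gl)$ in place of $(\dT,\nu)$.
\end{lemma}

\begin{proof}
The limits $X_\pm$ commute with $U$, so their fibers are defined. Let $P^{ac}FP^{ac}=\sum_js_j(\cdot,g_j)f_j$ be a singular value decomposition, and set
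\[
Y(\zeta):=\sum_js_j\,(\cdot,g_j(\zeta))\,f_j(\zeta).
\]
Since $\int\|f_j(\zeta)\|\,\|g_j(\zeta)\|\,d\nu\le1$, the series converges in trace norm for a.e.\ $\zeta$, and
\[
\int_\dT\|Y(\zeta)\|_1\,d\nu\le\|F\|_1,\qquad
\tr(AF)=\sum_js_j(Af_j,g_j)=\int_\dT\tr(A(\zeta)Y(\zeta))\,d\nu .
\]
So it suffices to show that $X_-(\zeta)-X_+(\zeta)=2\pi Y(\zeta)$ a.e.

Let $u,v\in\sH^{ac}(U)$ be such that $\|u(\zeta)\|,\|v(\zeta)\|\le1$. The functions $\phi_j(\zeta):=(u(\zeta),g_j(\zeta))$ and $\psi_j(\zeta):=(v(\zeta),f_j(\zeta))$ have norm at most one in $L^2(\dT,\nu)$, and
\[
(\tau_n(F)u,v)=\sum_js_j\int_\dT\zeta^{-n}\phi_j\,d\nu\;\overline{\int_\dT\zeta^{-n}\psi_j\,d\nu}.
\]
We sum over $n\in\dZ$. On the left the sum telescopes. On the right the double series converges absolutely by Parseval's identity, which gives
\[
((X_--X_+)u,v)=2\pi\sum_js_j\int_\dT\phi_j\overline{\psi_j}\,d\nu=2\pi\int_\dT(Y(\zeta)u(\zeta),v(\zeta))\,d\nu .
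\]
Now let $u$ and $v$ run through a measurable field of orthonormal bases, multiplied by indicator functions of sets of finite measure. This proves the claim.

In the self-adjoint case one integrates over $t\in\dR$. Telescoping is replaced by \eqref{ftc} and Parseval's identity by Plancherel's, which has the same constant $2\pi$.
\end{proof}

\begin{theorem}\label{unitary}
Let $\{U,U_0\}$ be a complete scattering system and let $Q$ be a charge with $F=Q-UQU^*\in\sL_1$. Then
\[
\int_\dT\|\gS_Q(\zeta)\|_1\,d\nu(\zeta)\le2\pi\|F\|_1 .
\]
For every steady state $\rho$ the limit in \eqref{LBU} exists, and both equalities in \eqref{LBU} hold. In particular this is so for every charge whenever $U-U_0\in\sL_1$.
\end{theorem}

\begin{proof}
By Proposition \ref{sing} and cyclicity of the trace,
\[
\frac1N\tr\big(\rho(Q-\tau_N(Q))\big)=\frac1N\sum_{n=0}^{N-1}\tr\big(\tau_{-n}(\rho)P^{ac}FP^{ac}\big)+o(1).
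\]
By \eqref{asym} the summands tend to $\tr(AF)$, where $A:=\gO_-\rho\,\gO_-^*$. This is the first equality.

Next we transport a spectral representation of $U_0^{ac}$ to $\sH^{ac}(U)$ by means of $\gO_-$, and apply Lemma \ref{diag} to $X=Q$. By \eqref{asym} we have $X_\pm=\gO_\pm Q\gO_\pm^*$. The fibers of $A$, $X_-$ and $X_+$ are $\rho_{ac}(\zeta)$, $Q_{ac}(\zeta)$ and $S(\zeta)^*Q_{ac}(\zeta)S(\zeta)$. This gives the estimate and the second equality.

Finally, if $U-U_0\in\sL_1$, the system is complete by \cite{BK}, and $F=-[U-U_0,Q]U^*\in\sL_1$.
\end{proof}

The current of \cite{CNWZ} is $-\frac12\tr(\gO_-\rho U_0^*\gO_-^*[U-U_0,Q])$. Since $\gO_-\rho U_0^*\gO_-^*=U^*A$, it equals $\frac12\tr(AF)$, as claimed in the introduction.

\subsection{Self-adjoint operators}

\begin{theorem}\label{selfadj}
Let $\{H,H_0\}$ be a complete scattering system and let $\gd$ be admissible for $B\in\cB_0$. Then
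\begin{equation}\label{L1}
\int_\gd\|\gS_B(\gl)\|_1\,d\gl\le2\pi\|K_\gd(B)\|_1,
\end{equation}
and for every family $\{G_T\}$ with symbol $G$,
\begin{equation}\label{local}
\lim_{T\to\infty}\frac1T\tr\big(G_TE(\gd)(B-\tau_T(B))E(\gd)\big)=\frac1{2\pi}\int_\gd\tr\big(G(\gl)\gS_B(\gl)\big)\,d\gl .
\end{equation}
In particular, if $\gd$ is admissible for a charge $Q$, then $J(\gd)$ exists for every steady state $\rho$, and
\[
J(\gd)=\tr\big(W_-\rho W_-^*K_\gd(Q)\big)=\frac1{2\pi}\int_\gd\tr\big(\rho_{ac}(\gl)\gS_Q(\gl)\big)\,d\gl .
\]
\end{theorem}

\begin{proof}
Put $X:=E(\gd)BE(\gd)$ and $K:=K_\gd(B)$. Images and preimages of null sets under $\gl\mapsto e^{i\gl}$ are null sets, so $U:=e^{iH}$ and $H$ have the same absolutely continuous subspace. By \eqref{ftc}, Proposition \ref{sing} applies with $F=\int_0^1\tau_t(K)\,dt$. Replacing $T$ by its integer part changes $\tau_T(X)$ by at most $\|K\|_1$ in trace norm. Hence
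\[
\frac1T\tr\big(G_T(X-\tau_T(X))\big)=\frac1T\int_0^T\tr\big(\tau_{-t}(G_T)P^{ac}KP^{ac}\big)\,dt+o(1).
\]
The integrand is bounded and tends to $\tr(W_-GW_-^*K)$ as $\min(t,T-t)\to\infty$. So the mean has the same limit.

By \eqref{asym} we have $X_\pm=W_\pm E_0(\gd)BW_\pm^*$. In the spectral representation transported by $W_-$, the fiber of $X_--X_+$ is $\gS_B(\gl)$ for $\gl\in\gd$ and zero otherwise. Lemma \ref{diag} gives \eqref{L1} and \eqref{local}. The last statement is the case $B=Q$, $G_T=\rho$.
\end{proof}

If $V=H-H_0\in\sL_1$, then $\gd=\dR$ is admissible for every charge, and \eqref{LB} holds for every steady state. One can then also treat an unbounded self-adjoint $Q$ commuting with $H_0$ for which $QV\in\sL_1$, such as the reservoir energies in \cite{BJP}. The fluxes of its spectral truncations $Q_k$ converge to that of $Q$ in trace norm. Hence the current of $Q$ exists and is the limit of the integrals \eqref{LB} for $Q_k$.

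\subsection{Powers of resolvents}

From now on we assume \eqref{Am}. For $m\ge3$ the curve $\gl\mapsto(\gl+i)^{-m}$ intersects itself, and this leads to a finite set $D$ of exceptional energies. We put $D:=\emptyset$ if, in addition,
\begin{equation}\label{second}
(H-z)^{-m}-(H_0-z)^{-m}\in\sL_1\quad\text{for some non-real $z$ with }\operatorname{Re}z\ne0 .
\end{equation}
Otherwise we put
\[
D:=\{\tan(\pi j/m):j\in\dZ,\ 0<|j|<m/2\}.
\]
Thus $D$ is always empty for $m=1,2$.

This setting contains the earlier ones. Suppose that $H$ and $H_0$ are boundedly invertible, that $H^{-m}-H_0^{-m}\in\sL_1$, and that either both are positive \cite{AJPP} or $m$ is odd \cite{CNWZ}. On the spectra we have $(\gl-z)^{-m}=g(\gl^{-m})$ with $g(x)=x(1-z\operatorname{sign}(x)|x|^{1/m})^{-m}$, and $g'$ is locally H\"older continuous. Such functions preserve trace class differences of bounded self-adjoint operators \cite{BS}. So \eqref{Am} and \eqref{second} hold.

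The next lemma follows familiar lines; see \cite{Ya} for odd $m$ and a hypothesis at all non-real points. We use Pearson's theorem \cite[Theorem XI.7]{RS}: if $\Theta$ is bounded and $H\Theta-\Theta H_0\in\sL_1$, then $e^{itH}\Theta e^{-itH_0}P^{ac}(H_0)$ has strong limits as $t\to\pm\infty$. Constants $C$ do not depend on $B$, $T$, $k$ or $l$.

\begin{lemma}\label{loc}
Assume \eqref{Am} and let $B\in\cB_0$.
\begin{enumerate}
\item[\rm(i)] $f(H)-f(H_0)\in\sL_1$ for $f\in C_c^\infty(\dR\setminus D)$, and $\{H,H_0\}$ is complete.
\item[\rm(ii)] Every compact $\gd\subset\dR\setminus D$ is admissible for $B$, with $\|K_\gd(B)\|_1\le C_\gd\|B\|$. Every point of $\dR$ has an admissible neighbourhood.
\item[\rm(iii)] $S(\gl)-I\in\sL_1$ and $\tr\gS_B(\gl)=0$ for a.e.\ $\gl$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi_1,\psi_2$ be the real and imaginary parts of $(\gl+i)^{-m}$. If \eqref{second} holds, let $\psi_3,\psi_4$ be those of $(\gl-z)^{-m}$. Then $\psi_j(H)-\psi_j(H_0)\in\sL_1$, and $\psi=(\psi_j)$ is a proper immersion of $\dR$ into $\dR^d\setminus\{0\}$, where $d=2$ or $4$.

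Suppose $\psi(\gl)=\psi(\mu)$ with $\gl\ne\mu$. Comparing moduli gives $\mu=-\gl$, and comparing arguments gives $m\arctan\gl\in\pi\dZ$. Under \eqref{second} we would also have $|\gl-z|=|\gl+z|$, which is impossible. So $\psi$ embeds $\dR\setminus D$ as a closed submanifold of $\dR^d\setminus(\{0\}\cup\psi(D))$. Every $f\in C_c^\infty(\dR\setminus D)$ is therefore of the form $g\circ\psi$ with $g\in C_c^\infty(\dR^d)$. Lemma \ref{lip} with $X=I$ gives $f(H)-f(H_0)\in\sL_1$.

Put $\Theta:=f(H)f(H_0)$ and $\tilde f(\gl):=\gl f(\gl)$. Then
\[
H\Theta-\Theta H_0=(\tilde f(H)-\tilde f(H_0))f(H_0)-(f(H)-f(H_0))\tilde f(H_0)\in\sL_1,
\]
and $\Theta-f(H_0)^2$ is compact. By Pearson's theorem $e^{itH}e^{-itH_0}$ converges on $f(H_0)^2\sH^{ac}(H_0)$. As $f$ varies these vectors are dense in $\sH^{ac}(H_0)$, since $D$ is finite. So $W_\pm$ exist. They also exist with $H$ and $H_0$ exchanged, and are therefore complete.

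(ii) Choose $f\in C_c^\infty(\dR\setminus D)$ with $f(\gl)=\gl$ on $\gd$. Then
\[
K_\gd(B)=-iE(\gd)[f(H)-f(H_0),B]E(\gd).
\]
Since $\psi$ is an immersion, every point of $\dR$ has a bounded neighbourhood on which $\gl=g(\psi(\gl))$ for some $g\in C_c^\infty(\dR^d)$. There the same formula applies with $f=g\circ\psi$.

(iii) Apply Lemma \ref{diag} to $H\oplus H_0$ and $X(u\oplus v):=\Theta v\oplus0$. The only non-zero block of $X_\pm$ is $W_\pm f(H_0)^2$. If we identify $\sH^{ac}(H)$ with $\sH^{ac}(H_0)$ by $W_+^*$, the corresponding block of $X_--X_+$ has the fibers $f(\gl)^2(S(\gl)-I)$. Hence $S(\gl)-I\in\sL_1$ a.e. In each fiber $\gS_B=S^*[S-I,B_{ac}]$. Its trace vanishes by cyclicity, because $S^*$ commutes with $S-I$.
\end{proof}

To control high energies we use a dyadic decomposition. Fix $0\le\eta\in C_c^\infty((\frac12,2))$ with $\sum_{k\ge0}\eta(2^{-k}s)=1$ for $s\ge1$. For $k\ge0$ set
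\[
\eta_k(\gl):=\eta(2^{-k}\jp\gl),\qquad\gD_k:=\{\gl\in\dR:2^{k-2}\le\jp\gl\le2^{k+2}\}.
\]
Then $\eta_k\eta_l=0$ if $|k-l|\ge2$, and $\eta_l$ is supported in $\gD_k$ if $|k-l|\le1$.

\begin{lemma}\label{dyadic}
Assume \eqref{Am} and let $B\in\cB_0$.
\begin{enumerate}
\item[\rm(i)] $\|\eta_k(H)-\eta_k(H_0)\|_1\le C2^{km}$ for $k\ge0$.
\item[\rm(ii)] $\int_\dR\jp\gl^{-m-1}\|\gS_B(\gl)\|_1\,d\gl<\infty$.
\item[\rm(iii)] If $D=\emptyset$, there are $v_k\ge0$ with $\sum_kv_k\le C\|B\|$ such that
\[
\|E(\gD_k)(B-\tau_T(B))E(\gD_k)\|_1\le(1+T)\,2^{k(m+1)}v_k,\qquad k\ge0,\ T\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\eta_k=g(2^{km}\psi_1,2^{km}\psi_2)$ with the fixed function $g(x)=\eta(|x|^{-1/m})$ in $C_c^\infty(\dR^2)$. Apply Lemma \ref{lip}.

(ii) Put $u_k:=\sum_{j=1,2}\|E(\gD_k)[\psi_j(H),B]E(\gD_k)\|_1$. The sets $\gD_k$ and $\gD_l$ are disjoint for $|k-l|\ge5$, and the trace norms of the diagonal blocks of an operator add up to at most its trace norm. Since $[\psi_j(H),B]=[\psi_j(H)-\psi_j(H_0),B]$, we get $\sum_ku_k\le C\|B\|$.

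Let $\gD_k^\pm:=\{\gl\in\gD_k:\pm\gl>0\}$. For $k\ge3$ we have $\frac18\le\pm2^{-k}\gl\le4$ on $\gD_k^\pm$. On the larger interval $\frac1{16}\le\pm s\le8$ the functions
\[
s\mapsto2^{km}\psi_1(2^ks)=\operatorname{Re}\,(s+i2^{-k})^{-m}
\]
converge to $s^{-m}$ with all derivatives. For large $k$ they are therefore invertible there, and each derivative of the inverses is bounded uniformly in $k$. Multiplying the inverses by a fixed cut-off function we obtain a bounded family $g_k^\pm$ in $C_c^\infty(\dR)$ with
\[
\gl=2^kg_k^\pm(2^{km}\psi_1(\gl)),\qquad\gl\in\gD_k^\pm .
\]
Lemma \ref{lip} with $X=E(\gD_k^\pm)BE(\gD_k^\pm)$ now gives, for all $k$ beyond some $k_0$ depending only on $m$,
\begin{equation}\label{same}
\|K_{\gD_k^\pm}(B)\|_1\le C2^{k(m+1)}u_k .
\end{equation}
By \eqref{L1} the integral in (ii) converges at infinity. It converges on compact sets by \eqref{L1} and Lemma \ref{loc}(ii).

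(iii) Any finite number of indices $k$ is covered by Lemma \ref{loc}(ii) and \eqref{ftc}. For large $k$ we split $E(\gD_k)BE(\gD_k)$ into four blocks. By \eqref{same} and \eqref{ftc} the two diagonal blocks contribute at most $CT2^{k(m+1)}u_k$.

Consider $X:=E(\gD_k^+)BE(\gD_k^-)$. Let $\theta:=\psi_1$ for odd $m$ and $\theta:=-\psi_2$ for even $m$. From
\[
(\gl+i)^{-m}=\gl^{-m}-im\gl^{-m-1}+O(|\gl|^{-m-2})
\]
we see that $\pm\theta\ge c\,2^{-k(m+1)}$ on $\gD_k^\pm$ for large $k$, with $c>0$. Hence
\[
X=\int_0^\infty e^{-s\theta(H)}[\theta(H),X]e^{s\theta(H)}\,ds,
\qquad
\|X\|_1\le(2c)^{-1}2^{k(m+1)}u_k .
\]
The same bound for the remaining block follows by passing to $B^*$. Since $\|X-\tau_T(X)\|_1\le2\|X\|_1$, we may take $v_k=Cu_k$ for large $k$.
\end{proof}

We can now remove the energy window before letting $T\to\infty$. For a steady state $\rho$ set
\[
Z_T(B):=\rho^{1/2}(B-\tau_T(B))\rho^{1/2}.
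\]
The trace of $Z_T(Q)$ is the total charge lost up to time $T$.

\begin{proposition}\label{global}
Assume \eqref{Am} with $D=\emptyset$, and let $\jp{H_0}^{m+1}\rho$ be bounded. Then for $B\in\cB_0$
\begin{equation}\label{Zbound}
\|Z_T(B)\|_1\le C(1+T)\|B\|,
\end{equation}
and for every family $\{G_T\}$ with symbol $G$,
\[
\lim_{T\to\infty}\frac1T\tr\big(G_TZ_T(B)\big)
=\frac1{2\pi}\int_\dR\tr\big(G(\gl)\rho_{ac}(\gl)^{1/2}\gS_B(\gl)\rho_{ac}(\gl)^{1/2}\big)\,d\gl .
\]
\end{proposition}

\begin{proof}
Let $w_k:=2^{-k(m+1)/2}$. The function $w:=\sum_kw_k\eta_k$ is comparable to $\jp\gl^{-(m+1)/2}$. Hence $\rho^{1/2}=Rw(H_0)$ with $R=R^*\in\cB_0$, and
\[
Z_T(B)=\sum_{k,l\ge0}w_kw_l\,R\,\eta_k(H_0)(B-\tau_T(B))\eta_l(H_0)R
\]
in operator norm. Write $d_k:=\eta_k(H)-\eta_k(H_0)$. If $l\ge k+2$, then $\eta_k\eta_l=0$, and
\[
\eta_k(H_0)(B-\tau_T(B))\eta_l(H_0)=-[\eta_k(H_0),\tau_T(B)]\,\eta_l(H_0)
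=\big([d_k,\tau_T(B)]-\tau_T([d_k,B])\big)\eta_l(H_0).
\]
By Lemma \ref{dyadic}(i) this has trace norm at most $C2^{km}\|B\|$. The case $k\ge l+2$ is symmetric. If $|k-l|\le1$, we replace $H_0$ by $H$ in both cut-offs, which costs at most $C2^{km}\|B\|$ in trace norm. Since
\[
\sum_{k,l}w_kw_l2^{m\min(k,l)}\le C\sum_k2^{-k}<\infty,
\]
the operator $Z_T(B)$ differs from
\begin{equation}\label{near}
\sum_{|k-l|\le1}w_kw_l\,R\,\eta_k(H)E(\gD_k)(B-\tau_T(B))E(\gD_k)\eta_l(H)R
\end{equation}
by at most $C\|B\|$ in trace norm, uniformly in $T$. By Lemma \ref{dyadic}(iii) the $(k,l)$ term of \eqref{near} has trace norm at most $C(1+T)v_k$. This proves \eqref{Zbound}, and it allows us to take the limit term by term.

We apply \eqref{local} with $\gd=\gD_k$ to the family $\eta_l(H)RG_TR\eta_k(H)$. The $(k,l)$ term contributes
\[
\frac1{2\pi}\int_\dR w_kw_l\,\eta_k(\gl)\eta_l(\gl)\tr\big(G(\gl)R_{ac}(\gl)\gS_B(\gl)R_{ac}(\gl)\big)\,d\gl .
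\]
Finally $\sum_{|k-l|\le1}w_kw_l\eta_k\eta_l=w^2$, and Lemma \ref{dyadic}(ii) justifies summing under the integral.
\end{proof}

\begin{theorem}\label{powers}
Let $H$ and $H_0$ be self-adjoint operators satisfying \eqref{Am}. Let $Q$ be a charge and $\rho$ a steady state.
\begin{enumerate}
\item[\rm(i)] Suppose that $\jp{H_0}^{m+1}(\rho-\phi(H_0))$ is bounded for some bounded Borel function $\phi$. Then the integral $J$ in \eqref{LB} converges absolutely. For every increasing sequence of compact sets $\gd_k$ with union $\dR\setminus D$ the currents $J(\gd_k)$ exist and converge to $J$.
\item[\rm(ii)] Suppose that $D=\emptyset$ and that $\jp{H_0}^{m+1}\rho$ is bounded. Then $Z_T(Q)\in\sL_1$ for all $T>0$, and
\[
\lim_{T\to\infty}\frac1T\tr\big(\rho^{1/2}(Q-e^{iTH}Qe^{-iTH})\rho^{1/2}\big)=J .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{loc}(iii), for a.e.\ $\gl$,
\[
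\big|\tr(\rho_{ac}(\gl)\gS_Q(\gl))\big|=\big|\tr\big((\rho_{ac}(\gl)-\phi(\gl))\gS_Q(\gl)\big)\big|\le C\jp\gl^{-m-1}\|\gS_Q(\gl)\|_1 .
\]
This is integrable by Lemma \ref{dyadic}(ii). By Lemma \ref{loc}, Theorem \ref{selfadj} applies to each $\gd_k$, and dominated convergence finishes the proof.

(ii) Take $B=Q$ and $G_T=I$ in Proposition \ref{global}.
\end{proof}

\subsection{Counting statistics}

We keep the assumptions of Theorem \ref{powers}(ii). We also assume that $\rho\le I$, so that $\rho$ defines a quasi-free fermionic state, and that $\rho$ commutes with $Q$. Suppose that the total charge is measured at the times $0$ and $T$, and let $q$ be the first result minus the second. Following \cite{LL,Kl}, the generating function of $q$ is
\[
\chi_T(\ga):=\det(I+M_T(\ga)),\qquad M_T(\ga):=-e^{\ga Q/2}Z_T(e^{-\ga Q})e^{\ga Q/2}.
\]
By \eqref{Zbound} it is well defined and entire in $\ga$.

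\begin{theorem}\label{fcs}
Under these assumptions there is a probability measure $\dP_T$ on $\dR$ with $\chi_T(\ga)=\int e^{\ga q}\,d\dP_T(q)$. For every $\ga\in\dR$ the limit $\Lambda(\ga):=\lim_{T\to\infty}T^{-1}\log\chi_T(\ga)$ exists, and
\begin{equation}\label{LLf}
\Lambda(\ga)=\frac1{2\pi}\int_\dR\log\det\Big(I+\rho_{ac}(\gl)\big(e^{\ga Q_{ac}(\gl)}S(\gl)^*e^{-\ga Q_{ac}(\gl)}S(\gl)-I\big)\Big)\,d\gl .
\end{equation}
The function $\Lambda$ is differentiable and $\Lambda'(0)=J$. The variables $q/T$ satisfy a large deviation principle with speed $T$ and rate function $x\mapsto\sup_\ga(\ga x-\Lambda(\ga))$. In particular $\dP_T(|q/T-J|\ge\varepsilon)$ decays exponentially for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Note that
\begin{equation}\label{MA}
M_T(\ga)=\rho^{1/2}(A-I)\rho^{1/2},\qquad A:=e^{\ga Q/2}e^{-\ga\tau_T(Q)}e^{\ga Q/2}.
\end{equation}
To construct $\dP_T$, suppose first that $Q$ has finite spectrum. Choose finite rank projections $P_j\to I$ commuting with $Q$, and let $\rho_j:=\rho^{1/2}P_j\rho^{1/2}$. This operator has finite rank, lies between $0$ and $I$, and commutes with $Q$. Its quasi-free density matrix $\omega_j$ on the fermionic Fock space is a finite convex combination of projections onto Slater determinants which are eigenvectors of the second quantization $d\Gamma(Q)$. Hence $\tr(\omega_j\Gamma(A))$ is, as a function of $\ga$, the generating function of a probability measure, namely that of the two measurements in the state $\omega_j$. Expansion in principal minors gives
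\[
\tr(\omega_j\Gamma(A))=\det(I+\rho_j(A-I))=\det(I+P_jM_T(\ga)P_j)\longrightarrow\chi_T(\ga).
\]
So $\chi_T$ is positive definite on the imaginary axis. A general $Q$ is a norm limit of step functions of $Q$, and by \eqref{Zbound} this property passes to the limit. Bochner's theorem yields $\dP_T$. Its characteristic function is entire, so the representation of $\chi_T$ holds for all $\ga$.

Now fix $\ga\in\dR$ and put $B:=e^{-\ga Q}$ and $c:=e^{-2|\ga|\|Q\|}$. Since $c\le A\le c^{-1}$ and $0\le\rho\le I$, formula \eqref{MA} gives $c\le I+M_T(\ga)\le c^{-1}$. With the continuous function $h(x):=x^{-1}\log(1+x)$ on $[c-1,c^{-1}-1]$ we have
\[
\log\chi_T(\ga)=-\tr\big(G_TZ_T(B)\big),\qquad G_T:=e^{\ga Q/2}h(M_T(\ga))e^{\ga Q/2}.
\]
By the rules at the end of Section \ref{II}, the family $M_T(\ga)$ has a symbol $M$ with fibers
\[
M(\gl)=-e^{\ga Q_{ac}(\gl)/2}\rho_{ac}(\gl)^{1/2}\gS_B(\gl)\rho_{ac}(\gl)^{1/2}e^{\ga Q_{ac}(\gl)/2},
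\]
and $G_T$ has the symbol $e^{\ga Q_{ac}/2}h(M)e^{\ga Q_{ac}/2}$. Proposition \ref{global} gives
\[
\Lambda(\ga)=\frac1{2\pi}\int_\dR\tr\big(h(M(\gl))M(\gl)\big)\,d\gl=\frac1{2\pi}\int_\dR\log\det(I+M(\gl))\,d\gl .
\]
This is \eqref{LLf}, because $\det(I+XY)=\det(I+YX)$.

For complex $\ga$ the exponential series gives $\|\gS_B(\gl)\|_1\le|\ga|e^{|\ga|\|Q\|}\|\gS_Q(\gl)\|_1$. By Cauchy's estimate, the trace norms of $M(\gl)$ and $\partial_\ga M(\gl)$ are thus bounded by $C\jp\gl^{-m-1}\|\gS_Q(\gl)\|_1$, locally uniformly in $\ga$. For real $\ga$ we also have $I+M(\gl)\ge c$. By Lemma \ref{dyadic}(ii) we may differentiate under the integral. At $\ga=0$ we have $M=0$ and $\partial_\ga M=\rho_{ac}^{1/2}\gS_Q\rho_{ac}^{1/2}$, whence $\Lambda'(0)=J$.

Since $\Lambda$ is finite and differentiable on $\dR$, the large deviation principle follows from the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ}. The last statement follows from Chebyshev's inequality with small $|\ga|$.
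\end{proof}

\section{Examples}\label{IV}

\subsection{Failure of the formula under weaker hypotheses}

We denote by $s_n(X)$ the singular values of a compact operator $X$.

\begin{proposition}\label{ideal}
Let $t_1\ge t_2\ge\dots>0$ and $\sum_nt_n=\infty$. There are unitary operators $U$ and $U_0$ with pure point spectrum, and a projection $Q$ commuting with $U_0$, such that $s_n(U-U_0)\le t_n$ for all $n$, the operators $Q(Q-\tau_N(Q))Q$ are trace class, and
\[
\lim_{N\to\infty}\frac1N\tr\big(Q(Q-\tau_N(Q))Q\big)=\infty .
\]
\end{proposition}

Such a system is trivially complete, and its Landauer-B\"uttiker integral is zero. In the steady state $\rho=Q$ the transferred charge is finite at all times, but the current is infinite. If a two-sided ideal is not contained in $\sL_1$, we can take for $t_n$ the singular values of one of its compact elements. Then $U-U_0$ and the flux belong to that ideal.

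\begin{proof}
The sequence $\theta_n:=\min(t_{2n},1/n)$ is non-increasing and square summable. By Cauchy's condensation test it is not summable. Split $\dN$ into consecutive blocks of strictly increasing lengths $L_j$, on each of which $\sum\theta_n\ge\pi/2$. Scale down the entries of the $j$-th block to numbers $\vartheta_{j,1},\dots,\vartheta_{j,L_j}$ with sum $\pi/2$. Put $N_j:=2L_{2j}$ and $\vartheta_{j,x}:=0$ for the other $x\in\dZ/N_j\dZ$. On $\bigoplus_j\ell^2(\dZ/N_j\dZ)\otimes\dC^2$ define
\[
U_0(e_{j,x}\otimes v):=e_{j,x+1}\otimes v,\qquad
U(e_{j,x}\otimes v):=e_{j,x+1}\otimes e^{i\vartheta_{j,x}\sigma_1}v,\qquad
Q:=I\otimes\tfrac12(1+\sigma_3).
\]
Both unitaries are orthogonal sums of finite matrices. The singular values of $U-U_0$ are the numbers $2\sin(\vartheta_{j,x}/2)$, each counted twice. Hence $s_{2n-1}(U-U_0)=s_{2n}(U-U_0)\le\theta_n\le t_{2n}$. In particular $U^N-U_0^N\in\sL_2$, and the non-negative operator $Q(Q-\tau_N(Q))Q$ has the finite trace
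\[
\|QU^N(I-Q)\|_2^2=\sum_j\sum_x\sin^2(\vartheta_{j,x}+\dots+\vartheta_{j,x+N-1}).
\]
If $2L_j\le N\le N_j$, then at least $N-L_j+1\ge N/2$ of the windows $\{x,\dots,x+N-1\}$ contain all of $1,\dots,L_j$. Each of them contributes $1$. For $2L_k\le N<2L_{k+1}$ this applies to all $j$ with $(k+1)/2\le j\le k$. So the trace is at least $kN/4$.
\end{proof}

\begin{example}[Completeness]
Let $Ue_n=e_{n+1}$ on $\ell^2(\dZ)$, let $U_0=I$, and let $\rho=Q$ be the projection onto the sites $n\ge0$. The wave operators exist and are zero, and the flux has rank one. The left-hand side of \eqref{LBU} is $1$, while the other two terms vanish.
\end{example}

\begin{example}[The exponent $m+1$]
Let $h$ be the Jacobi matrix with all $a_n=1$, let $h_0$ be obtained by setting $a_{-1}=0$, and let $P$ be the projection onto the sites $n<0$. The coupled operator is translation invariant, so the transmission probability is one on $[-2,2]$. With state and charge equal to $P$, the integral \eqref{LB} is $2/\pi$.

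Fix $0<p<m+1$. Take the orthogonal sum over $k\ge2$ of $\lceil2^{kp}\rceil$ copies of $\{h+2^k,h_0+2^k\}$, each with charge $P$ and state $2^{-kp}P$. For non-real $z$ each copy contributes $O(2^{-k(m+1)})$ to $\|(H-z)^{-m}-(H_0-z)^{-m}\|_1$. Thus \eqref{Am} and \eqref{second} hold and $\jp{H_0}^p\rho$ is bounded, but the integral \eqref{LB} diverges.
\end{example}

\begin{example}[Energy windows]
Theorem \ref{powers}(ii) fails under the weaker assumptions of part (i). Let $\gl_k>0$, $H_0=\bigoplus_k\gl_k\sigma_3$, $H=\bigoplus_k\gl_k\sigma_1$ and $\rho=Q=E_0((-\infty,0))$. Then $Z_T(Q)\ge0$ and $\tr Z_T(Q)=\sum_k\sin^2(\gl_kT)$.

For $\gl_k=2^k$ condition \eqref{Am} holds with $m=1$, and $\rho$ is a filled Dirac sea. For $m\ge3$ and $\gl_k=\tan(\pi/m)$ the operators are bounded and $(H+i)^{-m}=(H_0+i)^{-m}$, but $D\ne\emptyset$. In both cases the trace is infinite for all but countably many $T$.
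\end{example}

\subsection{Landauer-B\"uttiker formula for two massless Dirac sheets}

Let $A=-i(\sigma_1\partial_1+\sigma_2\partial_2)$ in $L^2(\dR^2,\dC^2)$. The decoupled sheets are described by $H_0=A\oplus A$. We set $H=H_0+V$, where the contact $V$ is a smooth, compactly supported function with values in the Hermitian $4\times4$ matrices. Both operators have spectrum $\dR$, so there is neither a lower bound nor a gap.

Trace ideal estimates for massless Dirac operators are studied in \cite{CGL}; the one we need is elementary. Let $R=(H+i)^{-1}$ and $R_0=(H_0+i)^{-1}$. For $j=1,2$ the domains of $H^j$ and $H_0^j$ are the Sobolev space $W^{j,2}$. On a disc, the embedding of $W^{j,2}$ into $L^2$ has singular values $O(n^{-j/2})$. So if $\chi\in C_c^\infty(\dR^2)$ equals one on the support of $V$, the same bound holds for $R^j\chi$ and $\chi R_0^j$. For $R-R_0$ this gives only $O(1/n)$. However,
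\[
R^2-R_0^2=-(R^2\chi)V(\chi R_0)-(R\chi)V(\chi R_0^2)
\]
has singular values $O(n^{-3/2})$. Hence \eqref{Am} holds with $m=2$, and $D=\emptyset$.

Let $Q$ be the projection onto the first sheet and $\rho=f_1(A)\oplus f_2(A)$, with Fermi-Dirac distributions $f_1$ and $f_2$. Then $\rho-f_2(H_0)=(f_1-f_2)(H_0)Q$, and $f_1-f_2$ decays exponentially at $\pm\infty$. So Theorem \ref{powers}(i) applies with $\phi=f_2$. In each fiber
\[
\tr(Q_{ac}\gS_Q)=\tr\big(Q_{ac}S^*(I-Q_{ac})SQ_{ac}\big)=\|S_{21}\|_2^2,
\]
where $S_{21}(\gl)$ is the block of $S(\gl)$ from the first sheet to the second. Using $\tr\gS_Q(\gl)=0$ we obtain the tunnelling current
\[
\lim_{L\to\infty}J([-L,L])=\frac1{2\pi}\int_\dR\big(f_1(\gl)-f_2(\gl)\big)\,\|S_{21}(\gl)\|_2^2\,d\gl .
\]

\appendix
\section{Appendix: Smooth functions of operators}

\begin{lemma}\label{lip}
Let $A$ and $A'$ be self-adjoint, let $X$ be bounded, and let $\psi:\dR\to\dR^d$ be a bounded Borel function. For $g\in C_c^\infty(\dR^d)$,
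\[
\|(g\circ\psi)(A)X-X(g\circ\psi)(A')\|_1\le c(g)\sum_{j=1}^d\|\psi_j(A)X-X\psi_j(A')\|_1,
\]
where $c(g)$ depends only on $g$ and is bounded on bounded subsets of $C_c^\infty(\dR^d)$.
\end{lemma}

\begin{proof}
Write $g(x)=\int e^{i\xi\cdot x}\hat g(\xi)\,d\xi$. For the bounded self-adjoint operators $Y=\xi\cdot\psi(A)$ and $Y'=\xi\cdot\psi(A')$ one has
\[
e^{iY}X-Xe^{iY'}=i\int_0^1e^{isY}(YX-XY')e^{i(1-s)Y'}\,ds .
\]
Taking trace norms and integrating over $\xi$ gives the estimate with $c(g)=\int|\xi|\,|\hat g(\xi)|\,d\xi$.
\end{proof}

\end{document}
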